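\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Orb}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{A Short Proof of the Diameter Bound\\ for Closed Geodesics on 2-dimensional Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Chen states that a Riemannian 2-orbifold homeomorphic to $S^2$ has a closed geodesic no longer than four times its diameter. We give a short, self-contained proof that uses neither spaces of 1-cycles nor Almgren's isomorphism. If there were no such geodesic, the area enclosed by a short loop would be a well-defined and additive real number, and summing it over a triangulation would give the sphere area zero. We also obtain the same constant for all compact 2-orbifolds.
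\end{abstract}

\section{Introduction}

Let $\ell(M)$ be the least length of a non-constant closed geodesic on a closed Riemannian manifold $M$, and let $D(M)$ be the diameter. When $M$ is not simply connected, a shortest non-contractible loop shows that $\ell(M)\le 2D(M)$. On the 2-sphere no such loop is available. There Croke \cite{Cr88} obtained $\ell\le 9D$, Maeda \cite{Ma94} lowered the constant to $5$, and Nabutovsky and Rotman \cite{NR02} and, independently, Sabourau \cite{Sa04} lowered it to $4$. The last two papers apply min-max to 1-cycles, following Calabi and Cao \cite{CC92}. Another proof of $\ell\le 4D$, due to Rotman, shortens weighted theta-graphs. It is presented by Adelstein and Vargas Pallete \cite[Section 2]{AV22}, who refine it to $\ell\le 3D$ in non-negative curvature.

For orbifolds, the variational theory of closed geodesics was set up by Guruprasad and Haefliger \cite{GH06}, and Lange \cite{La18} showed that a compact Riemannian 2-orbifold has infinitely many of them. The diameter bound was extended to this setting by Chen \cite{Ch24}. Our purpose is to give a simpler proof of that result.

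\begin{theorem}\label{thm:main}
If a compact Riemannian 2-orbifold $\Orb$ is homeomorphic to $S^2$, then it has a non-constant closed orbifold geodesic of length at most $4D(\Orb)$.
\end{theorem}

Chen deduces $\ell\le 8D$ for compact 2-orbifolds with finite orbifold fundamental group. Our proof removes both the factor $2$ and the hypothesis on the group.

\begin{corollary}\label{cor:all}
Every compact connected Riemannian 2-orbifold $\Orb$ satisfies $\ell(\Orb)\le 4D(\Orb)$.
\end{corollary}

The proof in \cite{Ch24} builds a non-Hausdorff space from three types of orbifold 1-cycles, constructs two shortening processes on it, and ends with Almgren's isomorphism. We use none of this, nor do we assume the smooth case. The idea is as follows. On a sphere of area $1$, the area enclosed by a loop is defined modulo $1$. If there is no short closed geodesic, one finite-dimensional gradient flow shows that on short loops this area lifts to a continuous real function $A$. The integer $A(\alpha\beta)-A(\alpha)-A(\beta)$ must vanish, because a shortest figure eight $(\alpha,\beta)$ for which it does not would yield a short closed geodesic. Additivity lets us write the area of each small triangle as a sum of contributions from its edges, and these cancel over a triangulation.

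Cone points cause only one difficulty: a loop of the shortest figure eight may have collapsed onto one of them. An inequality between two chords of a circle excludes this for orders at least $3$. If there is a cone point of order $2$, we keep the base point there and use the fact that it reflects geodesics.

Several ingredients are borrowed. The closest argument is Rotman's proof cited above. From it and from \cite{NR02} come the cone over a fine triangulation, which goes back to Gromov \cite{Gr83}, the continuous contraction of all short loops, and the fact that a stationary figure eight on a surface gives a closed geodesic. That only local minima among the graphs matter is observed in \cite[Section 3]{AV22}, and fillings with a fixed base point are used in \cite{Ro08}. The many-valued area functional is familiar from Novikov \cite{No82}. Orbifold geodesics are treated as geodesics of a manifold that close up to a group action by Asselle and Schm\"aschke \cite{AS20}, and the special role of order $2$ also appears in \cite{La18}. What we add is the reduction of the topology to the additivity of one function, and the treatment of the collapsed loop.

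Section \ref{sec:prelim} describes orbifold loops by curves in a smooth 3-manifold. Section \ref{sec:area} constructs $A$, and Section \ref{sec:add} proves that it is additive. Section \ref{sec:proof} deduces the theorem and the corollary.

\section{Preliminaries}\label{sec:prelim}

\subsection{Orbifolds and Unit Tangent Bundles}

A \emph{closed geodesic} of an orbifold is a non-constant periodic curve that lifts locally to geodesics in the charts; see \cite[Section 2]{La18} for the equivalence with the definition in \cite{GH06}. Until the proof of Corollary \ref{cor:all}, $\Orb$ is homeomorphic to $S^2$ and oriented. Its singular points are then finitely many cone points. A point of order $m$ has a chart $U/\Gamma$, where $U$ is a Riemannian disc and $\Gamma$ is a cyclic group of rotations of order $m$. Regular points have order $1$.

The group $\Gamma$ acts freely on the unit tangent bundle $T^1U$. Hence the quotients $T^1U/\Gamma$ glue to a closed smooth 3-manifold $P$, with a projection $p:P\to\Orb$. We give $P$ the Sasaki metric, for which each $T^1U\to U$ is a Riemannian submersion. The circle $S^1$ acts isometrically on $P$ by rotating unit vectors, and its orbits are the fibres of $p$. We also write $g$ for the differential of $g\in S^1$. Let $G_u\subset S^1$ be the stabilizer of $u\in P$, and let $H_u\subset T_uP$ be the \emph{horizontal} plane, orthogonal to the orbit. The following standard facts can be read off in the charts.

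\begin{itemize}
\item[(P1)] If $p(u)$ has order $m$, then $G_u$ has order $m$ and acts on $H_u$ by the rotations through multiples of $2\pi/m$.
\item[(P2)] The distance from $u$ to the fibre over $x$ is $d(p(u),x)$. Smooth arcs in the regular part of $\Orb$ have horizontal lifts of the same length.
\item[(P3)] A geodesic of $P$ that is horizontal at one point is horizontal everywhere, and projects to an orbifold geodesic of the same speed.
\end{itemize}

Closed geodesics of $\Orb$ are the periodic orbits of its geodesic flow, a smooth flow without fixed points on the compact manifold $P$. So if there are any, there is a shortest one.

\subsection{The Loop Space}

A \emph{path} from $u\in P$ to $u'\in P$ is a pair $\gamma=(c,g)$, where $c:[0,T]\to P$ is 1-Lipschitz, $g\in S^1$, and
\[
c(0)=u,\qquad c(T)=gu'.
\]
We call $g$ the \emph{twist} and $|\gamma|=T\ge0$ the \emph{duration}. The duration equals the length when $c$ has unit speed. The reverse of $\gamma$, and its product with a path $\gamma'=(c',g')$ starting at $u'$, are
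\[
\bar\gamma=\bigl(t\mapsto g^{-1}c(T-t),\ g^{-1}\bigr),\qquad \gamma\gamma'=(c*gc',\ gg').
\]
Here $*$ is concatenation without rescaling, as for Moore paths. Thus the product is associative and durations add. Paths converge if their twists and durations converge and the maps $t\mapsto c(tT)$ converge uniformly on $[0,1]$. Reversal and product are continuous.

A \emph{loop at $u$} is a path from $u$ to $u$. Its projection $p\circ c$ is a closed curve in $\Orb$. The loops of duration $0$, called \emph{point loops}, are the pairs $(u,h)$ with $h\in G_u$. For a given $L>0$, let $\Lambda$ be the space of all loops of duration at most $L$, with arbitrary base point. It is compact by the Arzel\`a--Ascoli theorem. In particular, a continuous function on $\Lambda$ that vanishes on point loops is uniformly small on loops of small duration.

\subsection{Geodesic Loops and the First Variation}

A loop $\gamma=(c,g)$ at $u$ is a \emph{geodesic loop} if $T>0$ and $c$ is a horizontal unit-speed geodesic. Its \emph{ends} are the unit vectors
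\[
(v,w)=\bigl(\dot c(0),\ g^{-1}\dot c(T)\bigr)\in H_u\times H_u .
\]
The reverse $\bar\gamma$ has ends $(-w,-v)$.

\begin{lem}\label{lem:closed}
A geodesic loop $\gamma$ with ends $(v,v)$ gives a closed geodesic of $\Orb$ of length $|\gamma|$. Two geodesic loops $\gamma,\gamma'$ at $u$ with ends $(v,w)$ and $(w,v)$ give one of length $|\gamma|+|\gamma'|$.
\end{lem}

\begin{proof}
In the first case, $c(t+T)=gc(t)$ extends $c$ to a horizontal geodesic on $\R$ with $T$-periodic projection, and (P3) applies. In the second case, $\gamma\gamma'$ is a geodesic loop with ends $(v,v)$.
\end{proof}

We will need to move the base point to $u_s=\exp_u(s\xi)$, where $\xi\in H_u$ and $s\ge0$ is small, while keeping the twist fixed. For a geodesic loop $\gamma=(c,g)$, take a smooth variation of $c$ with endpoints $u_s$ and $gu_s$, and parametrize each curve by arc length. The resulting loops $\gamma_s$ at $u_s$ tend to $\gamma$, and
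\begin{equation}\label{eq:var1}
|\gamma_s|=|\gamma|+s\langle w-v,\xi\rangle+o(s).
\end{equation}
For a point loop $\gamma=(u,h)$, take the minimizing unit-speed segment from $u_s$ to $hu_s=\exp_u(s\,h\xi)$. Again $\gamma_s\to\gamma$, and
\begin{equation}\label{eq:var2}
|\gamma_s|=s\,|h\xi-\xi|+o(s).
\end{equation}

\section{The Enclosed Area}\label{sec:area}

\subsection{Area Modulo One}

In geodesic polar coordinates at each cone point, multiply the angle by the order. These charts extend the smooth structure of the regular part to the whole sphere. So we may identify $\Orb$ with the round sphere of area $1$ by a bi-Lipschitz homeomorphism that is a diffeomorphism away from the cone points. Let $\omega$ be the round area form. Lengths and distances will always refer to the original metric.

For $\gamma=(c,g)\in\Lambda$, the Lipschitz curve $p\circ c$ misses some point $q$. Choose a primitive $\lambda$ of $\omega$ on $S^2\setminus\{q\}$ and put
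\[
a(\gamma)=\int_{p\circ c}\lambda\ \in\R/\Z .
\]
Two choices of $(q,\lambda)$ differ by a closed form whose periods are integers, by Stokes' theorem. So $a$ is well defined. It is continuous, because line integrals converge along uniformly convergent sequences of uniformly Lipschitz curves. It vanishes on point loops, and $a(\alpha\beta)=a(\alpha)+a(\beta)$.

\subsection{Lifting the Area}

From here to the end of Section \ref{sec:add} we assume that
\begin{equation}\label{eq:hyp}
\Orb\text{ has no closed geodesic of length at most }L. \tag{$*$}
\end{equation}

\begin{lem}\label{lem:lift}
There is a continuous function $A:\Lambda\to\R$ that vanishes on point loops and reduces to $a$ modulo $1$.
\end{lem}

\begin{proof}
Choose $\eta>0$ so that $a\ne\frac12$ on loops of duration at most $\eta$. It suffices to find a homotopy $\Phi_s:\Lambda\to\Lambda$ that starts at the identity, fixes the point loops, and ends in loops of duration at most $\eta$. Indeed, $a\circ\Phi_1$ then has a lift with values in $(-\frac12,\frac12)$. Homotopy lifting for $\R\to\R/\Z$ gives a lift $A$ of $a\circ\Phi_0=a$, and on point loops the lift stays $0$ throughout.

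We use broken geodesics, as in \cite[\S16]{Mi63}. Take $N\ge2$ with $L/\sqrt N$ less than the injectivity radius of $P$. On $P^N\times S^1$ define
\[
E(u_0,\dots,u_{N-1},g)=N\sum_{i=1}^N d(u_{i-1},u_i)^2,\qquad u_N:=gu_0 .
\]
This function is smooth near the compact set $M=\{E\le L^2\}$. Joining consecutive points by minimizing unit-speed segments, with twist $g$, defines a continuous map $\Pi:M\to\Lambda$, and $|\Pi(z)|\le\sqrt{E(z)}$ by Cauchy--Schwarz. In the other direction, setting $u_i=c(iT/N)$ and keeping the twist defines a continuous map $S:\Lambda\to M$. The identity of $\Lambda$ is homotopic to $\Pi\circ S$: at time $s\in[0,1]$, replace each arc $c|_{[iT/N,\,(i+s)T/N]}$ by the minimizing unit-speed segment with the same endpoints.

Suppose $z\in M$ is a critical point of $E$ with $E(z)>0$, and write $\Pi(z)=(c,g)$. Varying $u_1,\dots,u_{N-1}$ shows that the segments have equal lengths and form one geodesic. Varying $g$ shows that it is horizontal. Varying $u_0$ shows that $\dot c(T)=g\dot c(0)$. By Lemma \ref{lem:closed} this contradicts \eqref{eq:hyp}.

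Hence the negative gradient flow $\varphi_t$ of $E$, which preserves $M$, carries $M$ into $\{E\le\eta^2\}$ in finite time. Follow the first homotopy by $\Pi\circ\varphi_t\circ S$. Both stages fix the point loops.
\end{proof}

\begin{lem}\label{lem:cancel}
Let $\gamma,\gamma',\sigma$ be paths. Each of the identities
\[
A(\gamma\bar\sigma\sigma\gamma')=A(\gamma\gamma'),\qquad A(\sigma\gamma\bar\sigma)=A(\gamma)
\]
holds whenever the product on its left side is defined and belongs to $\Lambda$.
\end{lem}

\begin{proof}
Let $\sigma=(c,g)$ be a path to $u'$. Shrink it to $(gu',g)$ by discarding longer and longer initial arcs of $c$. Then move it to $(u',1)$ through the paths $(ku',k)$, $k\in S^1$. This deforms the loop on the left to the loop on the right within $\Lambda$. During the deformation $a$ is constant, since the integrals along $\sigma$ and $\bar\sigma$ cancel. So its continuous lift $A$ is constant too.
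\end{proof}

\section{Additivity on Figure Eights}\label{sec:add}

Let $x_0\in\Orb$ be a cone point of order $2$ if there is one, and any point otherwise. Fix $o\in P$ over $x_0$.

\begin{thm}\label{thm:add}
Assume \eqref{eq:hyp}. Then $A(\alpha\beta)=A(\alpha)+A(\beta)$ for all loops $\alpha,\beta$ at $o$ of duration at most $L/2$.
\end{thm}

\begin{proof}
A \emph{figure eight} is a pair $(\alpha,\beta)$ of loops with a common base point and $|\alpha|+|\beta|\le L$. If $x_0$ has order $2$, let $K$ be the set of pairs in the statement. Otherwise let $K$ be the set of all figure eights, with arbitrary base point. In both cases $K$ is compact, and we show that
\[
\Delta(\alpha,\beta)=A(\alpha\beta)-A(\alpha)-A(\beta)
\]
vanishes on $K$. This function is continuous and integer-valued, so the set $\{\Delta\ne0\}$ is open and closed in $K$. Suppose it is not empty. Then $|\alpha|+|\beta|$ attains a minimum on it, and \emph{every minimizer is a local minimum of $|\alpha|+|\beta|$ on $K$}.

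Let $(\alpha,\beta)$ be a minimizer, based at $u$. At least one of its loops has positive duration, since $A$ vanishes on point loops. Any such loop $(c,g)$ is a geodesic loop. Indeed, replacing a short subarc of $c$ by a minimizing unit-speed segment cannot lower the duration, so $c$ is a unit-speed geodesic. Varying $g$ slides the endpoint of $c$ along its orbit, so $c$ is horizontal by the first variation formula.

\medskip
\emph{Case 1: $x_0$ has order $2$.} Here $u=o$. Let $(c,g)$ be a geodesic loop of the pair, with ends $(v,w)$. The non-trivial element $r\in G_o$ acts on $H_o$ as $-1$. So $(rc,g)$ is a geodesic loop at $o$ with ends $(-v,-w)$, and its reverse has ends $(w,v)$. Both have the duration of $(c,g)$, which is at most $L/2$. By Lemma \ref{lem:closed} this contradicts \eqref{eq:hyp}.

\medskip
In the other two cases $\Orb$ has no point of order $2$, and the base point is free to move.

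\medskip
\emph{Case 2: both loops are geodesic loops.} Let their ends be $(v,w)$ and $(v',w')$. Formula \eqref{eq:var1}, applied for all $\xi\in H_u$, gives
\[
v+v'=w+w'.
\]
If this sum is zero, then $\bar\beta$ has ends $(-w',-v')=(w,v)$. If not, then $\{v,v'\}=\{w,w'\}$, because a non-zero vector in a plane is a sum of two unit vectors in at most one way. Then either $\alpha$ has ends $(v,v)$ or $\beta$ has ends $(w,v)$. By Lemma \ref{lem:closed}, each possibility contradicts \eqref{eq:hyp}.

\medskip
\emph{Case 3: one loop is a point loop.} If it is $\alpha$, then $\alpha\beta=\alpha(\beta\alpha)\bar\alpha$, so $\Delta(\alpha,\beta)=\Delta(\beta,\alpha)$ by Lemma \ref{lem:cancel}. We may therefore assume that $\beta=(u,h)$ and that $\alpha=(c,g)$ is a geodesic loop, with ends $(v,w)$. The condition $\Delta\ne0$ reads
\begin{equation}\label{eq:jump}
A(c,gh)\ne A(c,g).
\end{equation}
In particular $h\neq1$, so $p(u)$ is a cone point, of order $m\ge3$. Put $\theta=2\pi/m$.

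The $m$ geodesic loops $(c,gk)$, $k\in G_u$, have ends $(v,k^{-1}w)$. The vectors $k^{-1}w$ form a regular $m$-gon by (P1), and none of them equals $v$, by \eqref{eq:hyp} and Lemma \ref{lem:closed}. Number these loops $\alpha_0,\dots,\alpha_{m-1}$, with ends $(v,w_j)$, so that the oriented angle from $v$ to $w_j$ lies in $(j\theta,(j+1)\theta)$.

By \eqref{eq:jump}, the numbers $A(\alpha_0),\dots,A(\alpha_{m-1})$ are not all equal. Since $m\ge3$, there is an index $j$ with $1\le j\le m-2$ such that $A(\alpha_j)$ differs from $A(\alpha_{j-1})$ or from $A(\alpha_{j+1})$. That neighbour is $\alpha_j\rho$ for a point loop $\rho=(u,r)$, where $r$ rotates $H_u$ through $\pm\theta$. Thus $\Delta(\alpha_j,\rho)\ne0$, and $(\alpha_j,\rho)$ is also a minimizer.

The angle from $v$ to $w_j$ lies strictly between $\theta$ and $2\pi-\theta$, so $|v-w_j|>2\sin(\theta/2)$. Move the base point in the direction $\xi=(v-w_j)/|v-w_j|$. By \eqref{eq:var1} and \eqref{eq:var2}, the total duration of $(\alpha_j,\rho)$ changes at the rate
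\[
\langle w_j-v,\xi\rangle+|r\xi-\xi|=-|v-w_j|+2\sin(\theta/2)<0 .
\]
So this minimizer is not a local minimum, a contradiction.
\end{proof}

\begin{rem}
Order $2$ does need separate treatment. Let $\Orb$ be the double of a Euclidean isosceles right triangle with hypotenuse $1$. Its cone points have orders $2,4,4$, and $\ell(\Orb)=\sqrt2$, the length of a shortest translation in the corresponding wallpaper group. So \eqref{eq:hyp} holds with $L=1$. The doubled segments perpendicular to the hypotenuse, based on the legs, form two families of loops of length at most $1$. These grow from the two points of order $4$ and together sweep out the sphere. They end in two loops $(c,g)$ and $(c,gh)$ over the doubled altitude, on which the values of $A$ therefore differ by $1$. Hence $\Delta\neq0$ on a figure eight, with one collapsed loop, that is shorter than every closed geodesic. We have not found this configuration discussed in \cite{Ch24}.
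\end{rem}

\section{Proof of Theorem}\label{sec:proof}

Theorem \ref{thm:main} is contained in the following statement, since $R\le D(\Orb)$. For smooth spheres this form of the bound is due to Rotman; see \cite[Section 1]{AV22}.

\begin{thm}\label{thm:radius}
Let $\Orb$ be a compact Riemannian 2-orbifold homeomorphic to $S^2$. Let $x_0$ be a cone point of order $2$ if there is one, and any point otherwise. Put $R=\max_x d(x_0,x)$. Then $\Orb$ has a closed geodesic of length at most $4R$.
\end{thm}

\begin{proof}
If not, \eqref{eq:hyp} holds for some $L>4R$. Let $A$ and $o$ be as above. Choose $\epsilon>0$ so that $2R+2\epsilon\le L/2$ and $|A|<\frac12$ on loops of duration at most $3\epsilon$. Take a fine geodesic triangulation of the round sphere, rotated so that its edges miss the cone points. We may assume that each edge has length at most $\epsilon$ in $\Orb$ and each triangle has $\omega$-area less than $\frac12$.

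By (P2), for each vertex $x$ there are a point $\tilde x\in P$ over $x$ and a path $\sigma_x$ from $o$ to $\tilde x$ with $|\sigma_x|\le R$. Each oriented edge $xy$ lifts horizontally, with a suitable twist, to a path $\tau_{xy}$ from $\tilde x$ to $\tilde y$ with $|\tau_{xy}|\le\epsilon$ and $\tau_{yx}=\bar\tau_{xy}$. Define
\[
b(x,y)=A(\sigma_x\tau_{xy}\bar\sigma_y).
\]
Theorem \ref{thm:add} and Lemma \ref{lem:cancel} give $b(x,y)+b(y,x)=0$. For a positively oriented triangle $xyz$ they give
\begin{align*}
b(x,y)+b(y,z)+b(z,x)&=A(\sigma_x\tau_{xy}\tau_{yz}\bar\sigma_z)+A(\sigma_z\tau_{zx}\bar\sigma_x)\\
&=A(\sigma_x\tau_{xy}\tau_{yz}\tau_{zx}\bar\sigma_x)\\
&=A(\tau_{xy}\tau_{yz}\tau_{zx}).
\end{align*}
Additivity has been applied only to loops at $o$ of duration at most $2R+2\epsilon\le L/2$. By Stokes' theorem, the last number is congruent to $\int_{xyz}\omega$ modulo $1$. Both lie in $(-\frac12,\frac12)$, so
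\[
b(x,y)+b(y,z)+b(z,x)=\int_{xyz}\omega .
\]
Now sum over all triangles. Every edge occurs once in each direction, so the left sides add up to $0$. The right sides add up to $1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
Write $D=D(\Orb)$. The underlying space of $\Orb$ is a compact surface whose boundary, if any, consists of the mirrors.

Suppose this surface is not simply connected. Subdivide a non-contractible loop finely and join the subdivision points to a base point by shortest paths. This gives a non-contractible loop of length at most $2D+\epsilon$ for every $\epsilon>0$. A shortest non-contractible loop therefore has length at most $2D$. It is locally minimizing, so it is a closed geodesic.

The sphere is covered by Theorem \ref{thm:main}, which leaves the disc. If the disc has an interior cone point of order $2$, take a shortest segment from that point to the boundary. It meets a mirror orthogonally, so the geodesic extending it is reflected back at both ends. This is a closed geodesic of length at most $2D$.

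Otherwise, let $\hat\Orb$ be the double of $\Orb$ along the boundary, that is, its orientation double cover (see \cite{La20}). It is a Riemannian orbifold homeomorphic to $S^2$, and all its cone points of order $2$ lie on the common boundary of the two halves. So in Theorem \ref{thm:radius} we can choose $x_0$ on that boundary. Then $x_0$ belongs to both halves, and $R\le D$. The resulting closed geodesic of $\hat\Orb$ projects to a closed geodesic of $\Orb$ of length at most $4D$.
\end{proof}

\end{document}
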